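\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Variational derivation of the crack tip fields for a nonlinear elastic solid}
\author{Claude}
\date{Autonomous unpublished manuscript}

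\begin{abstract}
Fracture mechanics assumes that the singular $K$-field of linear elasticity surrounds a small nonlinear core at a crack tip, and that this core feels the specimen and its loading only through the stress intensity factor $K$. We prove both statements for energy minimizers in plane finite elasticity, for a straight crack under boundary displacements of size $\e$. The material may be anisotropic, no convexity is assumed, and the energy density may blow up under compression. At all distances $r\gg\e^2$ from the tips we obtain a two-term expansion of the deformation gradient in mean square. Its second term is the $1/r$ singularity found formally by Bouchbinder, Livne, and Fineberg. We also expand the minimum energy up to $o(\e^4)$. The expansion contains a non-analytic term $\e^4\log\e$ and a core energy, both determined by $K$. The main step is a cutoff procedure in logarithmic variables that uses compositions instead of sums, and so preserves the sign of the Jacobian.
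\end{abstract}

\maketitle

\section{Introduction}

In plane linear elasticity, the displacement gradient near the tip of a traction-free crack is given at leading order by the \emph{$K$-field} \cite{Irwin,Williams}
\begin{equation}\label{eq:Kfield}
\nabla u_K=r^{-1/2}S_K(\theta).
\end{equation}
Here $(r,\theta)$ are polar coordinates at the tip, and the profile $S_K$ depends linearly on the stress intensity factor $K\in\R^2$. Much of fracture mechanics is built on this formula. Yet it predicts unbounded strains, so the approximation that produced it fails at the tip no matter how small the load.

The accepted way out is a hypothesis of small-scale nonlinearity; see Rice \cite{Rice} and, in finite elasticity, Knowles \cite{Knowles}. It has two parts. The first, \emph{$K$-dominance}, says that \eqref{eq:Kfield} is accurate in an annulus around a small nonlinear core. The second, \emph{autonomy}, says that the core is governed by a boundary layer problem in which the specimen and its loading appear only through $K$. Bouchbinder, Livne, and Fineberg \cite{BLF08,BLF09} refined this picture by a formal expansion. They found that the first nonlinear correction to \eqref{eq:Kfield} is of order $1/r$, a singularity excluded in the linear theory, and they matched it to experiments on gels.

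To our knowledge, none of these three statements has been derived from a boundary value problem of plane finite elasticity. The asymptotic analyses going back to Knowles and Sternberg \cite{KS} construct local fields for particular materials; see \cite{Lazo} for recent work. The rigorous theory of linearization \cite{DNP,ADD} shows that, under a load of size $\e$, the displacement divided by $\e$ converges to the linear solution. The closest result to ours is due to Negri and Zanini \cite{NZ}, who proved for a cracked body that minimizers, energies, and energy release rates converge to their linear counterparts. Crack evolutions and free cracks are treated further in \cite{NT,Friedrich,FSS}. These results are of leading order, and do not resolve the core scale $r\sim\e^2$. Higher order crack tip expansions have been proved for a scalar, anti-plane lattice model \cite{BHO,BB}, where the core size is set by the lattice.

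This paper proves all three statements for a straight crack in a bounded body. We work with almost minimizers of a general hyperelastic energy. We use neither regularity nor Euler--Lagrange equations for them, as these are unavailable in such generality \cite{Ball}. We also find that the minimum energy has no Taylor expansion in the load beyond third order.

Several ingredients come from earlier work. That deformations of uniformly small strain can be compared with arbitrary competitors goes back to Zhang \cite{Zhang}; as in \cite{SS}, we use the Friesecke--James--M\"uller inequality \cite{FJM} for the comparison. The splitting of an energy into logarithmic, core, and renormalized parts is modeled on Ginzburg--Landau theory \cite{BBH}. From Engl, Plucinsky, and Tobasco \cite{EPT} we take a uniform rigidity inequality for truncated wedges, and the device of proving strong convergence by applying it after subtracting the expected limit. The quadratic part of our angular problem \eqref{eq:angular} is the functional they obtain for the Flamant solution by a logarithmic change of variables.

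\subsection{Setup}

\subsubsection{Elastic energy}
Let $D\subset\R^2$ be a bounded smooth domain, and let $\Gamma\subset D$ be a closed horizontal segment. The reference domain is $\Omega=D\setminus\Gamma$. The letter $z$ denotes either of the two tips of $\Gamma$, and $\sum_z$ is the sum over both. We choose the unit of length so that the closed discs of radius $2$ about the tips are disjoint and contained in $D$. Given $g\in C^\infty(\partial D;\R^2)$, set
\begin{equation}\label{eq:problem}
E(y)=\int_\Omega W(\nabla y)\,dx,\qquad
\cE_\e=\inf\big\{E(y): y\in H^1(\Omega;\R^2),\ y=x+\e g\text{ on }\partial D\big\}.
\end{equation}
The faces of the crack are free. As in the classical theory, we impose no contact condition between them. The Borel function $W:\R^{2\times2}\to[0,\infty]$ satisfies:
\begin{itemize}
\item[(W1)] $W(OF)=W(F)$ for all $O\in SO(2)$;
\item[(W2)] $W(I)=0$ and $W(F)\ge c\,d^2(F,SO(2))$ for some $c>0$;
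\item[(W3)] $W$ is $C^5$ near $I$;
\item[(W4)] for each compact $\mathcal C\subset GL^+(2)$ there is a constant $C$ such that $W(AFB)\le C(1+W(F))$ for all $A,B\in\mathcal C$ and all $F$.
\end{itemize}
Assumption (W4) is an integrated form of Ball's stress control conditions \cite{Ball}. It allows $W(F)\to\infty$ as $\det F\to0^+$ and $W(F)=\infty$ for $\det F\le0$. It holds for neo-Hookean and Ogden energies with positive coefficients and power-law volumetric terms. We write
\[
W(I+G)=W_2(G)+W_3(G)+W_4(G)+O(|G|^5)
\]
with $W_k$ a homogeneous polynomial of degree $k$. By (W1)--(W3), $W_2(G)=\frac12\langle\C G,G\rangle\sim|\sym G|^2$, where $\C=D^2W(I)$. The coefficient of $\e^4$ in $W(I+\e S+\e^2M)$ is
\[
q(S,M)=W_2(M)+\langle DW_3(S),M\rangle+W_4(S).
\]

\subsubsection{Linear problem}
Let $u$ minimize $\int_\Omega W_2(\nabla u)\,dx$ subject to $u=g$ on $\partial D$. The model domain near a tip is the slit plane $\Pi=\{r>0,\ |\theta|<\pi\}$, and we put $\Pi_R=\Pi\cap\{r<R\}$. Formulas near the left tip are to be read after the substitution $(x,y)\mapsto(-x,-y)$, which leaves gradients unchanged. On $\Omega$, we let $r$ be the distance to the nearer tip and set $\Omega_\delta=\Omega\cap\{r>\delta\}$.

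We use the following classical facts \cite{Ting,CD,CDD}. For each $K\in\R^2$ there is a unique solution $u_K$ of $\operatorname{div}\C\nabla u_K=0$ on $\Pi$ that is homogeneous of degree $1/2$, is traction free at $\theta=\pm\pi$, and has traction $K/\sqrt{2\pi r}$ at $\theta=0$. Its angular profile is smooth on $[-\pi,\pi]$. The field $u$ is smooth up to $\partial D$ and, away from the tips, up to each face of $\Gamma$. For each tip there is $K_z\in\R^2$ such that, for $r<2$,
\begin{equation}\label{eq:williams}
u=u(z)+u_{K_z}+\tilde u_z,\qquad |\nabla^j\tilde u_z|\lesssim r^{3/4-j}\quad(j=0,1,2).
\end{equation}

\subsubsection{Limit problems}
There is one limit problem for each range of scales. Intermediate scales lead to the \emph{angular problem}
\begin{equation}\label{eq:angular}
\cQ(K)=\min_{a\in\R^2,\ m\in L^2((-\pi,\pi);\R^2)}\int_{-\pi}^{\pi}q\big(S_K,\,a\otimes e_r+m\otimes e_\theta\big)\,d\theta .
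\end{equation}
Its unique minimizer $(a_K,m_K)$ defines the \emph{weakly nonlinear field}
\[
v_K=a_K\log r+\int_0^\theta m_K\,d\tilde\theta,\qquad \nabla v_K=\frac{M_K(\theta)}{r},\qquad M_K=a_K\otimes e_r+m_K\otimes e_\theta .
\]

The smallest scales lead to the \emph{core problem}
\begin{equation}\label{eq:core}
\cI_K(R)=\inf\Big\{\int_{\Pi_R}W(\nabla y)\,dx:\ y\in H^1(\Pi_R;\R^2),\ y=x+u_K+v_K\text{ at }r=R\Big\}.
\end{equation}
With $A_2=\int_{-\pi}^\pi W_2(S_K)\,d\theta$ and $A_3=\int_{-\pi}^\pi W_3(S_K)+\langle\C S_K,M_K\rangle\,d\theta$, the \emph{core energy} is
\begin{equation}\label{eq:gamma}
\gamma(K)=\lim_{R\to\infty}\Big(\cI_K(R)-A_2R-2A_3\sqrt R-\cQ(K)\log R\Big).
\end{equation}
Problems \eqref{eq:angular} and \eqref{eq:core} involve only $W$ and $K$.

For the scale of the specimen, fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put $v_*=\sum_z\chi(|x-z|)v_{K_z}$, and let $H^1_D$ consist of the maps in $H^1(\Omega;\R^2)$ that vanish on $\partial D$. The \emph{renormalized energy} is
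\begin{equation}\label{eq:renormalized}
\cW(v)=\lim_{\delta\to0}\Big(\int_{\Omega_\delta}q(\nabla u,\nabla v)\,dx-\sum_z\cQ(K_z)\log\frac1\delta\Big),\qquad v\in v_*+H^1_D .
\end{equation}

\subsection{Main result}
We call admissible deformations $\{y_\e\}$ in \eqref{eq:problem} \emph{almost minimizers} if $E(y_\e)=\cE_\e+o(\e^4)$. They always exist, and they include minimizers when there are any.

\begin{thm}\label{thm:main}
Assume \textup{(W1)--(W4)}. The limits defining $\gamma(K_z)$ and $\cW$ exist and are finite, and $\cW$ has a unique minimizer $v$. As $\e\to0$, the following hold.
\begin{enumerate}
\item[(I)] The minimum energy obeys
\begin{align*}
\cE_\e={}&\e^2\int_\Omega W_2(\nabla u)\,dx+\e^3\int_\Omega W_3(\nabla u)\,dx+\e^4\log\Big(\frac1{\e^2}\Big)\sum_z\cQ(K_z)\\
&+\e^4\Big(\cW(v)+\sum_z\gamma(K_z)\Big)+o(\e^4).
\end{align*}
\item[(II)] Almost minimizers satisfy
\begin{equation}\label{eq:bigO}
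\|\nabla y_\e-I-\e\nabla u-\e^2\nabla v\|_{L^2(\Omega_{\e^2})}+\|\nabla y_\e-I\|_{L^2(\Omega\setminus\Omega_{\e^2})}\lesssim\e^2 .
\end{equation}
Moreover, for any radii $\delta_\e\gg\e^2$,
\begin{equation}\label{eq:littleo}
\|\nabla y_\e-I-\e\nabla u-\e^2\nabla v\|_{L^2(\Omega_{\delta_\e})}=o(\e^2).
\end{equation}
\item[(III)] Given almost minimizers and a tip $z$, there are radii $R'_\e\ge R_\e\to\infty$ and competitors $\hat y_\e$ for $\cI_{K_z}(R'_\e)$ such that
\[
\nabla y_\e(z+\e^2\,\cdot\,)=\nabla\hat y_\e\ \text{ on }\Pi_{R_\e},\qquad
\int_{\Pi_{R'_\e}}W(\nabla\hat y_\e)\,dx=\cI_{K_z}(R'_\e)+o(1).
\]
\end{enumerate}
\end{thm}

\begin{rem}[$K$-dominance and the $1/r$ singularity]
Let $\e^2\le s\le1$. By \eqref{eq:bigO} and \eqref{eq:williams}, the root mean square of $\nabla y_\e-I-\e\nabla u_{K_z}$ over $\{s<r<2s\}$ is
\[
\lesssim \frac{\e}{\sqrt s}\Big(\frac{\e}{\sqrt s}+s^{1/4}\Big).
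\]
So if $K_z\ne0$, the $K$-field dominates on every annulus with $\e^2\ll s\ll1$. On each such annulus, \eqref{eq:littleo} and the fact that $v-v_*\in H^1$ give the finer statement
\[
\nabla y_\e=I+\e\nabla u+\frac{\e^2}{r}M_{K_z}(\theta)+o\Big(\frac{\e^2}{s}\Big)
\]
in root mean square. For the material of \cite{BLF09}, $v_K$ is the field computed there (Appendix \ref{app}). When $M_{K_z}\ne0$, the relative error of the linear theory is therefore exactly of order $\e/\sqrt s$.
\end{rem}

\begin{rem}[Rate of linearization]
From \eqref{eq:bigO} we get the exact rate
\[
\Big\|\frac{\nabla y_\e-I}{\e}-\nabla u\Big\|_{L^2(\Omega)}=\e\Big(\log\frac1{\e^2}\sum_z\int_{-\pi}^\pi|M_{K_z}|^2\,d\theta\Big)^{1/2}+O(\e).
\]
\end{rem}

\begin{rem}[Autonomy]
Part (III) says that the rescaled core solves a problem depending only on $W$ and $K_z$, up to a vanishing error in energy. Since $W$ need not be quasiconvex, we do not claim that this problem has a minimizer, or a unique one. Our estimates are in $L^2$ and not pointwise.
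\end{rem}

The proof rests on a scaling observation. The terms of order $\e^2$ and $\e^3$ in the energy density are integrable at the tips, while those of order $\e^5$ and higher are concentrated at $r\sim\e^2$. The term of order $\e^4$ behaves like $r^{-2}$. It is spread evenly in $\log r$ between the core and the specimen, and minimizing it per unit of $\log r$ gives \eqref{eq:angular}. Once the minimizer is built into an ansatz, the rescaled residual stress is bounded in $L^2$ and splits into an outer part and one part for each core (Section \ref{sec:ansatz}). The rigidity estimates of Section \ref{sec:rigidity} then give compactness.

It remains to decouple the cores from the outer region. The usual method is to cut off a perturbation on an annulus where it has little energy, but this can make $\det\nabla y$ negative and the energy infinite. Instead, in Section \ref{sec:cutoff} we conjugate the deformation by a map that doubles $\log r$ and halves $\theta$. This draws in the clamped boundary, where the perturbation vanishes, and shrinks the energy of everything in between. Sections \ref{sec:energies} and \ref{sec:minimizers} conclude the proof.

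\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ for the Frobenius product, $e_r,e_\theta$ for the polar frame, and $B(x,s)$ for an open disc. We abbreviate $d(F)=d(F,SO(2))$ and $a\vee b=\max\{a,b\}$. Constants implied by $\lesssim$, $\sim$, and $O(\cdot)$ may depend on $W$, $\Omega$, and $g$, but never on $\e$, $\delta$, or $R$.

\section{Rigidity and stability at small strains}\label{sec:rigidity}

The inequality of \cite{FJM} states that, on a bounded Lipschitz domain $U$, each $y\in H^1(U;\R^2)$ admits $O\in SO(2)$ with
\begin{equation}\label{eq:FJM}
\|\nabla y-O\|_{L^2(U)}\le C(U)\|d(\nabla y)\|_{L^2(U)}.
\end{equation}
By \cite[Corollary 2.5]{EPT}, one constant serves for all the domains $U=\{\delta<r<1,\ 0<\theta<\pi\}$ with $\delta\in(0,1/2)$.

\begin{lem}\label{lem:rigidity}
Let $\delta\in[0,1/4]$. If $\phi\in H^1(\Omega_\delta;\R^2)$ vanishes on $\partial D$, then
\[
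\|\nabla\phi\|_{L^2(\Omega_\delta)}\lesssim\|d(I+\nabla\phi)\|_{L^2(\Omega_\delta)}.
\]
\end{lem}

\begin{proof}
The connected set $\Omega_{1/2}$ is a finite union of Lipschitz domains. Together with the four half annuli $\{\delta<r<1,\ 0<\pm\theta<\pi\}$, they cover $\Omega_\delta$ up to a null set. Apply \eqref{eq:FJM} to $y=x+\phi$ on each. The pieces are linked by overlaps that do not depend on $\delta$, so a single rotation $O$ serves for all of them. Since $y=x$ on $\partial D$, the trace and Poincar\'e inequalities give $|O-I|\lesssim\|\nabla y-O\|_{L^2(\Omega_{1/2})}$.
\end{proof}

Fix $\eta\in(0,1/2)$ so that $W$ is $C^5$ on a neighborhood of $\{|F-I|\le2\eta\}$. For $|F-I|\le\eta$ and any $H\in\R^{2\times2}$, define the remainder and the excess
\[
\cR(F,H)=W(F+H)-W(F)-\langle DW(F),H\rangle,\qquad \cX(F,H)=|H|^2+W(F+H)\one_{\{|H|>\eta\}}.
\]

\begin{lem}\label{lem:pointwise}
There are $c,C>0$ such that, for $|F-I|\le\eta$,
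\begin{align}
|\cR(F,H)|&\le C\cX(F,H),\label{eq:Rupper}\\
\cR(F,H)&\ge c\,d^2(I+H)+\tfrac12W(F+H)\one_{\{|H|>\eta\}}-C|F-I||H|^2,\label{eq:Rlower}\\
|\cR(F,H)-W_2(H)|&\le C(|F-I|+|H|)|H|^2\qquad\text{if }|H|\le\eta.\label{eq:Rtaylor}
\end{align}
\end{lem}

\begin{proof}
For $|H|\le\eta$ we have $\cR(F,H)=\int_0^1(1-s)D^2W(F+sH)[H,H]\,ds$. This gives \eqref{eq:Rupper} and \eqref{eq:Rtaylor}. It also gives $|\cR(F,H)-\cR(I,H)|\lesssim|F-I||H|^2$, and \eqref{eq:Rlower} follows from (W2) because $\cR(I,H)=W(I+H)$. For $|H|>\eta$, use that
\[
W(F)+|DW(F)||H|+|F-I|^2\lesssim|F-I||H|^2,
\]
together with (W2) and $d^2(F+H)\ge\frac12d^2(I+H)-|F-I|^2$.
\end{proof}

Integrating \eqref{eq:Rlower}, and absorbing its last term by Lemma \ref{lem:rigidity} with $\delta=0$, we obtain the following.

\begin{cor}\label{cor:stability}
There is $\eta_1\in(0,\eta]$ such that, for every matrix field $F$ with $\|F-I\|_{L^\infty(\Omega)}\le\eta_1$ and every $\phi\in H^1_D$,
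\[
\int_\Omega\cR(F,\nabla\phi)\,dx\gtrsim\int_\Omega\cX(F,\nabla\phi)\,dx .
\]
\end{cor}

\section{The weakly nonlinear ansatz}\label{sec:ansatz}

\subsection{The angular problem and the renormalized energy}

\begin{lem}\label{lem:angular}
Problem \eqref{eq:angular} has a unique minimizer, and $m_K$ is smooth on $[-\pi,\pi]$. The matrix $P_K=\C M_K+DW_3(S_K)$ satisfies
\begin{equation}\label{eq:EL}
P_Ke_\theta=0,\qquad\int_{-\pi}^\pi P_Ke_r\,d\theta=0 .
\end{equation}
\end{lem}

\begin{proof}
The polar components of $\sym(a\otimes e_r+m\otimes e_\theta)$ are $a\cdot e_r$, $m\cdot e_\theta$, and $\frac12(a\cdot e_\theta+m\cdot e_r)$. Since $\int_{-\pi}^\pi(a\cdot e_r)^2\,d\theta=\pi|a|^2$, the quadratic part of the functional is $\gtrsim|a|^2+\|m\|_{L^2}^2$. This proves existence and uniqueness. Varying $m$ and $a$ gives \eqref{eq:EL}. The linear map $m\mapsto\C(m\otimes e_\theta)e_\theta$ is positive definite, so the first equation in \eqref{eq:EL} determines $m_K$ smoothly from $a_K$ and $S_K$.
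\end{proof}

The second equation in \eqref{eq:EL} says that the stress $P_K/r$ transmits no net force to the tip. This is the condition imposed on physical grounds in \cite{BLF09}. It lets us cut off that stress while keeping it in equilibrium. Put $\varphi_K(\theta)=\int_{-\pi}^\theta P_Ke_r\,d\tilde\theta$, so that $\varphi_K(\pm\pi)=0$ and $P_K=\varphi_K'\otimes e_r$. For smooth $\zeta=\zeta(r)$ define
\[
N_K[\zeta]=\frac{\zeta}{r}P_K-\zeta'\varphi_K\otimes e_\theta .
\]
Then $r\langle N_K[\zeta],\nabla w\rangle=\zeta\varphi_K'\cdot\partial_rw-\zeta'\varphi_K\cdot\partial_\theta w$. Integrating by parts in $\theta$, we get for $w\in H^1$ and $0<r_1<r_2$ that
\begin{equation}\label{eq:null}
\int_{\Pi_{r_2}\setminus\Pi_{r_1}}\langle N_K[\zeta],\nabla w\rangle\,dx=\Big[\zeta(r)\int_{-\pi}^\pi\varphi_K'\cdot w(r,\theta)\,d\theta\Big]_{r=r_1}^{r=r_2}.
\end{equation}

Define the outer residual and the outer functional by
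\[
T_\out=\C\nabla v_*+DW_3(\nabla u)-\sum_zN_{K_z}[\chi],\qquad \cF_\out(w)=\int_\Omega W_2(\nabla w)+\langle T_\out,\nabla w\rangle\,dx .
\]
By \eqref{eq:williams}, the terms of order $1/r$ cancel and $|T_\out|\lesssim r^{-3/4}$. Hence $T_\out\in L^2(\Omega)$. By Korn's inequality, $\cF_\out$ has a unique minimizer $w_0$ in $H^1_D$.

\begin{lem}\label{lem:renormalized}
The limit \eqref{eq:renormalized} exists, and $\cW(v_*+w)=\cW(v_*)+\cF_\out(w)$ for $w\in H^1_D$. In particular, $v=v_*+w_0$ is the unique minimizer of $\cW$.
\end{lem}

\begin{proof}
Near a tip, $q(\nabla u,\nabla v_*)=r^{-2}q(S_{K_z},M_{K_z})+O(r^{-7/4})$, so $\cW(v_*)$ exists. Next,
\[
q(\nabla u,\nabla v_*+\nabla w)-q(\nabla u,\nabla v_*)=W_2(\nabla w)+\langle T_\out,\nabla w\rangle+\sum_z\langle N_{K_z}[\chi],\nabla w\rangle .
\]
By \eqref{eq:null}, each term of the last sum integrates over $\Omega_\delta$ to $-\int_{-\pi}^\pi\varphi_{K_z}'\cdot w(\delta,\theta)\,d\theta$. As $\varphi'_{K_z}$ has mean zero, the scaled trace and Poincar\'e inequalities bound this by $C\|\nabla w\|_{L^2(\{\delta<r<2\delta\})}$, which tends to zero.
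\end{proof}

\subsection{The ansatz and its energy}
For $\Lambda\ge1$ and $K=K_z$, define on $\Pi$ the map
\[
Y_z=x+\big(1-\chi(r/\Lambda)\big)(u_K+v_K)+\chi(r/\Lambda)\,a_K\log\Lambda .
\]
Choose the matching radius $\rho=\e^{7/4}$, and set $\xi=\sum_z\chi(|x-z|/\rho)\tilde u_z$. By \eqref{eq:williams}, $|\nabla\xi|\lesssim r^{-1/4}\one_{\{r<2\rho\}}$. For small $\e$, the ansatz is
\[
y^0_\e(x)=\begin{cases}x+\e u+\e^2v_*-\e\xi&\text{if }r\ge\rho,\\[2pt] c_z+\e^2Y_z\big((x-z)/\e^2\big)&\text{if }|x-z|\le\rho,\end{cases}
\]
where $c_z=z+\e u(z)+\e^2a_{K_z}\log\e^2$. The two formulas agree for $2\Lambda\e^2\le r\le\rho$, and $y_\e^0$ is admissible in \eqref{eq:problem}. With constants independent of $\Lambda$,
\begin{equation}\label{eq:ansatzbounds}
|\nabla Y_z-I|+r|\nabla^2Y_z|\lesssim(r\vee\Lambda)^{-1/2},\qquad
|\nabla y_\e^0-I|+r|\nabla^2y^0_\e|\lesssim\e\,(r\vee\Lambda\e^2)^{-1/2}.
\end{equation}
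We now fix $\Lambda$ so large that $|\nabla Y_z-I|\le\eta_1$ and $|\nabla y_\e^0-I|\le\eta_1$ everywhere. For $r>2\Lambda$, Taylor expansion gives
\[
W(\nabla Y_z)=\frac{W_2(S_K)}{r}+\frac{W_3(S_K)+\langle\C S_K,M_K\rangle}{r^{3/2}}+\frac{q(S_K,M_K)}{r^2}+O(r^{-5/2}).
\]
So there is a constant $\beta_z$ such that
\begin{equation}\label{eq:Yenergy}
\int_{\Pi_R}W(\nabla Y_z)\,dx=A_2R+2A_3\sqrt R+\cQ(K_z)\log R+\beta_z+o(1)\quad\text{as }R\to\infty .
\end{equation}

\begin{lem}\label{lem:ansatzenergy}
There holds
\[
E(y_\e^0)=\e^2\int_\Omega W_2(\nabla u)\,dx+\e^3\int_\Omega W_3(\nabla u)\,dx+\e^4\Big(\log\frac1{\e^2}\sum_z\cQ(K_z)+\cW(v_*)+\sum_z\beta_z\Big)+o(\e^4).
\]
\end{lem}

\begin{proof}
Let $p=W_3(\nabla u)+\langle\C\nabla u,\nabla v_*\rangle$. On $\Omega_\rho$,
\[
W(\nabla y^0_\e)=\e^2W_2(\nabla u)+\e^3p+\e^4q(\nabla u,\nabla v_*)+O\big(\e^5r^{-5/2}+\e^2r^{-3/4}\one_{\{r<2\rho\}}\big).
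\]
The error integrates to $O(\e^5\rho^{-1/2}+\e^2\rho^{5/4})=o(\e^4)$. The integral of $q(\nabla u,\nabla v_*)$ over $\Omega_\rho$ is $\sum_z\cQ(K_z)\log(1/\rho)+\cW(v_*)+o(1)$. By \eqref{eq:Yenergy} with $R=\rho/\e^2$, the energy in $B(z,\rho)$ is
\[
\e^2A_2\rho+2\e^3A_3\sqrt\rho+\e^4\big(\cQ(K_z)\log(\rho/\e^2)+\beta_z\big)+o(\e^4).
\]
By \eqref{eq:williams}, the first two terms equal $\int_{B(z,\rho)}\e^2W_2(\nabla u)+\e^3p\,dx$ up to $O(\e^2\rho^{5/4}+\e^3\rho^{3/4})=o(\e^4)$. Finally, $\int_\Omega\langle\C\nabla u,\nabla v_*\rangle\,dx=0$. To see this, test the equation for $u$ with $(1-\chi(r/\delta))v_*$ and let $\delta\to0$; the cutoff contributes $O(\delta^{1/2}|\log\delta|)$. Adding the contributions proves the claim.
\end{proof}

\subsection{The residual stress and compactness}
Every competitor in \eqref{eq:problem} has the form $y_\e^0+\e^2w$ with $w\in H^1_D$. Define
\[
\cF_\e(w)=\frac{E(y_\e^0+\e^2w)-E(y^0_\e)}{\e^4}.
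\]
Let $\cA$ be the set of maps in $H^1(\Pi;\R^2)$ that vanish for large $r$, and define
\[
\cF_z(w)=\int_\Pi W(\nabla Y_z+\nabla w)-W(\nabla Y_z)\,dx,\qquad w\in\cA .
\]
The corresponding residual stresses are
\begin{align*}
T_\e&=\e^{-2}DW(\nabla y_\e^0)-\e^{-1}\C\nabla u-\sum_zN_{K_z}[\chi-\chi(\cdot/\e^2)],\\
T_z&=DW(\nabla Y_z)-\C\nabla u_{K_z}-N_{K_z}[1-\chi].
\end{align*}
The subtracted fields do no work on $H^1_D$ and $\cA$ respectively, by \eqref{eq:null} and the equations for $u$ and $u_{K_z}$. Therefore
\begin{align}
\cF_\e(w)&=\int_\Omega\e^{-4}\cR(\nabla y_\e^0,\e^2\nabla w)+\langle T_\e,\nabla w\rangle\,dx,\label{eq:Feps}\\
\cF_z(w)&=\int_\Pi\cR(\nabla Y_z,\nabla w)+\langle T_z,\nabla w\rangle\,dx.\label{eq:Fz}
\end{align}

\begin{lem}\label{lem:residual}
We have $T_z\in L^2(\Pi)$, and
\[
\Big\|T_\e-T_\out-\sum_z\e^{-2}T_z\Big(\frac{\cdot-z}{\e^2}\Big)\one_{B(z,\rho)}\Big\|_{L^2(\Omega)}\to0 .
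\]
\end{lem}

\begin{proof}
For $r>2\Lambda$, $DW(\nabla Y_z)=r^{-1/2}\C S_{K_z}+r^{-1}P_{K_z}+O(r^{-3/2})$, so $|T_z|\lesssim r^{-3/2}$. Elsewhere $|T_z|\lesssim r^{-1/2}$. Thus $T_z\in L^2(\Pi)$.

On $B(z,\rho)$, scaling gives the identity $T_\e=\e^{-2}T_z((\cdot-z)/\e^2)-\e^{-1}\C\nabla\tilde u_z$. The last term has squared $L^2$-norm $\lesssim\e^{-2}\rho^{3/2}\to0$ there, and $\|T_\out\|_{L^2(B(z,\rho))}\to0$ as well. On $\Omega_\rho$, Taylor expansion of $DW$ gives $|T_\e-T_\out|\lesssim\e^{-1}|\nabla\xi|+\e r^{-3/2}$. The squared $L^2$-norm of this is $\lesssim\e^{-2}\rho^{3/2}+\e^2/\rho\to0$.
\end{proof}

\begin{prop}\label{prop:compactness}
There are $c,C>0$ such that, for small $\e$ and all $w\in H^1_D$,
\[
\cF_\e(w)+C\ge c\,\e^{-4}\int_\Omega\cX(\nabla y_\e^0,\e^2\nabla w)\,dx\ge c\|\nabla w\|^2_{L^2(\Omega)} .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:residual}, $\|T_\e\|_{L^2(\Omega)}\lesssim1$. Apply Corollary \ref{cor:stability} to the first term of \eqref{eq:Feps}, and Young's inequality to the second.
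\end{proof}

\section{Cutting off in logarithmic variables}\label{sec:cutoff}

This section shows how to detach a core from its surroundings at a small cost in energy. It is the only place where (W4) is used. Fix a tip and write $Y=Y_z$. The domain
\[
\Pi_R^*=\Pi_{e^4R}\cup\{r>0,\ |\theta|<2\pi/3\}
\]
consists of a neighborhood of the tip and a sector that points away from the crack.

\begin{prop}\label{prop:cutoff}
Given $C_0$, there are $R_0$ and $C$ with the following property. Let $R\ge R_0$, and let $Z\in C^2(\Pi_R^*;\R^2)$ satisfy
\[
Z=Y\text{ on }\Pi_{e^4R},\qquad|\nabla Z-I|\le\eta,\qquad r|\nabla^2Z|\le C_0 .
\]
Let $w\in H^1(\Pi_R^*;\R^2)$ vanish for large $r$, and suppose that
\[
\tau:=\int_{\Pi^*_R\cap\{r>R\}}\frac Rr\,\cX(\nabla Z,\nabla w)\,dx\le1 .
\]
Then there is $\tilde w\in\cA$ such that
\[
\nabla\tilde w=\nabla w\text{ on }\Pi_R\qquad\text{and}\qquad\int_{\Pi\setminus\Pi_R}\cX(\nabla Y,\nabla\tilde w)\,dx\le C\tau .
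\]
\end{prop}

\begin{proof}
Write $X=\cX(\nabla Z,\nabla w)$. Implicit constants may depend on $C_0$.

\emph{Step 1: The change of variables.} Let $t=\log(r/R)$, so that $\Pi\setminus\overline{\Pi_R}$ becomes the half strip $\mathcal S=\{t>0,\ |\theta|<\pi\}$. Fix a smooth function $b$ with $b=0$ for $t\le1$, $0\le b'\le1$, and $b'=1$ for $t\ge2$. Define $\Psi$ in these coordinates by
\[
\Psi:(t,\theta)\mapsto\Big(t+b(t),\ \big(1-\tfrac12b'(t)\big)\theta\Big),\qquad\text{and put}\quad\lambda(x)=\frac{|\Psi(x)|}{|x|}=e^{b(t)} .
\]
This map is injective and takes $\mathcal S$ into $\Pi^*_R\cap\{r>R\}$. Its derivative in $(t,\theta)$ is triangular, with diagonal entries in $[\frac12,2]$, and its first and second derivatives are bounded. In Cartesian terms, $\lambda^{-1}\nabla\Psi$ ranges in a fixed compact subset of $GL^+(2)$, and $|\nabla^2\Psi|\lesssim\lambda/r$. On $\mathcal S$ we have $\lambda\sim e^t$, so $\det\nabla\Psi\sim\lambda^2\sim|\Psi|/R$. Changing variables,
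\begin{equation}\label{eq:pullback}
\int_{\Pi\setminus\Pi_R}X\circ\Psi\,dx\lesssim\tau .
\end{equation}

Since $dx=r^2\,dt\,d\theta$ and $|\nabla_{t,\theta}(w\circ\Psi)|\lesssim r\lambda|(\nabla w)\circ\Psi|$, it follows that $\int_{\mathcal S}|\nabla_{t,\theta}(w\circ\Psi)|^2e^{-2t}\,dt\,d\theta\lesssim\tau$. The measure $e^{-2t}\,dt\,d\theta$ on $\mathcal S$ satisfies a Poincar\'e inequality, because each of its two factors does. So there is $\bar w\in\R^2$ such that $\hat w=w\circ\Psi-\bar w$ obeys
\[
\int_{\mathcal S}\big(|\hat w|^2+|\nabla_{t,\theta}\hat w|^2\big)e^{-2t}\,dt\,d\theta\lesssim\tau .
\]
For the relative displacement $f=\hat w/|\Psi|$, this gives
\begin{equation}\label{eq:f}
\int_{\Pi\setminus\Pi_R}|f|^2\,dx\lesssim\tau,\qquad\int_{\mathcal S}|f|^2+|\nabla_{t,\theta}f|^2\,dt\,d\theta\lesssim R^{-2}.
\end{equation}

\emph{Step 2: Local maps of the target.} Let $\Phi=Z\circ\Psi$, and take $R_0\ge2e\Lambda$. We extend the angular profiles of $u_K$ and $v_K$ smoothly a little beyond $\pm\pi$. Then $Y$ and $\Phi$ are defined for $t>-1$ and $|\theta|<\pi+\frac1{10}$. Indeed, $\Phi=Y\circ\Psi$ for $t<\frac52$, while for $t\ge2$ the map $\Psi$ takes values in $\{|\theta|<2\pi/3\}$. On a small disc about a point of $\mathcal S$, we evaluate these maps with a continuous branch of $\theta$.

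Let $x_0\in\mathcal S$, $r_0=|x_0|$, and $\lambda_0=\lambda(x_0)$. In the variable $(x-x_0)/r_0$ and on a disc of fixed size, the maps $Y/r_0$ and $\Phi/(\lambda_0r_0)$ have uniformly bounded second derivatives. If $R_0$ is large, their gradients lie in a fixed compact subset of $GL^+(2)$. By the inverse function theorem, there are small constants $\kappa,\kappa'>0$, independent of $x_0$ and $R$, such that $\Phi$ is injective on $B(x_0,3\kappa r_0)$ and
\[
\Phi\big(B(x_0,\kappa r_0)\big)\supset B\big(\Phi(x_0),2\kappa'\lambda_0r_0\big).
\]
Let $\ell$ be the affine map tangent to $Y\circ\Phi^{-1}$ at $\Phi(x_0)$, and define on all of $\R^2$
\[
\Theta_{x_0}(y)=\ell(y)+\chi\Big(\frac{|y-\Phi(x_0)|}{\kappa'\lambda_0r_0}\Big)\big(Y\circ\Phi^{-1}-\ell\big)(y).
\]
Taylor's theorem gives $\lambda_0|\nabla\Theta_{x_0}-\nabla\ell|\lesssim\kappa'$. After decreasing $\kappa'$, there is thus a fixed compact set $\mathcal C\subset GL^+(2)$ such that
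\begin{equation}\label{eq:Theta}
\lambda_0\nabla\Theta_{x_0}\in\mathcal C\quad\text{and}\quad\lambda_0|\nabla^2\Theta_{x_0}|\lesssim\frac1{\lambda_0r_0}\quad\text{on }\R^2 .
\end{equation}
Moreover, $\Theta_{x_0}=Y\circ\Phi^{-1}$ on the disc $V_{x_0}=B(\Phi(x_0),\kappa'\lambda_0r_0)$.

\emph{Step 3: Patching along a grid.} Cut $\mathcal S$ into cells by a square grid of mesh $h$ in $(t,\theta)$, and mark a point $x_j$ in each cell. Write $r_j$, $\lambda_j$, $\Theta_j$, $V_j$ for the associated objects. Fix $h$ small, in terms of $\kappa$ and $\kappa'$, so that:
\begin{itemize}
\item[(a)] the closure of cell $j$ lies in $B(x_j,\kappa r_j)$, and $\Phi$ maps it into the disc concentric with $V_j$ of half the radius;
\item[(b)] $B(x_k,\kappa r_k)\subset B(x_j,3\kappa r_j)$ for adjacent cells $j,k$.
\end{itemize}
By (b) and the injectivity of $\Phi$, we have $\Theta_j=\Theta_k$ on $V_j\cap V_k$ for adjacent cells.

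By Fubini's theorem, the second estimate in \eqref{eq:f}, and the one-dimensional Sobolev inequality, the grid can be translated so that $|f|\le C(h)/R$ on all of its lines. If $R_0$ is large, (a) then implies
\begin{equation}\label{eq:edges}
\Phi+\hat w\in V_j\quad\text{on the grid edges of cell }j .
\end{equation}
Let $t=t_0\in(0,h]$ be the first grid line, and define
\[
\tilde y=\begin{cases}Y+w-\bar w&\text{where }t<t_0,\\ \Theta_j(\Phi+\hat w)&\text{on each cell }j\text{ in }\{t>t_0\}.\end{cases}
\]
The traces from adjacent cells agree by \eqref{eq:edges}. They also agree at $t=t_0$. Indeed, for cells along this line, $B(x_j,3\kappa r_j)\subset\{t<1\}$ because $\kappa$ and $h$ are small. There $\Psi$ is the identity and $\Phi=Y$, so $\Theta_j$ is the identity on $V_j$. Hence $\tilde y$ is $H^1$ on bounded subsets of $\Pi$. Set $\tilde w=\tilde y-Y$, and note that $\nabla\tilde w=\nabla w$ on $\Pi_R$.

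\emph{Step 4: The energy.} On cell $j$ we have $\Phi+\hat w=(Z+w)\circ\Psi-\bar w$ and $Y=\Theta_j(\Phi)$. By the chain rule, $\nabla\tilde y=AFB$ and $\nabla Y=A_0F_0B$, where
\[
A=\lambda_j\nabla\Theta_j(\Phi+\hat w),\quad A_0=\lambda_j\nabla\Theta_j(\Phi),\quad F=(\nabla Z+\nabla w)\circ\Psi,\quad F_0=(\nabla Z)\circ\Psi,\quad B=\frac{\nabla\Psi}{\lambda_j}.
\]
The matrices $A$ and $B$ lie in a fixed compact subset of $GL^+(2)$, and $|A-A_0|\lesssim|f|$ by \eqref{eq:Theta}. Therefore
\begin{equation}\label{eq:wtilde}
|\tilde w|\lesssim r|f|,\qquad|\nabla\tilde w|\lesssim|(\nabla w)\circ\Psi|+|f| .
\end{equation}
By (W4), $W(\nabla\tilde y)\lesssim1+W(F)\lesssim1+X\circ\Psi$. On the set where $|\nabla\tilde w|>\eta$, we have $1\lesssim|\nabla\tilde w|^2$. We conclude that
\begin{equation}\label{eq:excess}
\cX(\nabla Y,\nabla\tilde w)\lesssim X\circ\Psi+|f|^2 .
\end{equation}
This also holds trivially for $0<t<t_0$.

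Finally, $w\circ\Psi=0$ for large $r$, and there $|f|=|\bar w|/|\Psi|$ tends to zero uniformly as $r\to\infty$. Replace $\tilde w$ by $\chi(r/L)\tilde w\in\cA$ with $L$ large. By \eqref{eq:wtilde}, its gradient on $\{r>L\}$ is $\lesssim|f|$ and is smaller than $\eta$, so \eqref{eq:excess} persists. Integrating \eqref{eq:excess} with the help of \eqref{eq:pullback} and \eqref{eq:f} completes the proof.
\end{proof}

\section{Convergence of the energies}\label{sec:energies}

We now prove part (I) of Theorem \ref{thm:main}. Set $\gamma_z^0=\inf_\cA\cF_z\le0$.

\begin{prop}\label{prop:upper}
The numbers $\gamma_z^0$ are finite, the limit \eqref{eq:gamma} exists with $\gamma(K_z)=\beta_z+\gamma_z^0$, and
\[
\limsup_{\e\to0}\,\inf_{H^1_D}\cF_\e\le\cF_\out(w_0)+\sum_z\gamma_z^0 .
\]
\end{prop}

\begin{proof}
Let $w\in H^1_D$ have bounded gradient and vanish near the tips. Such maps are dense in $H^1_D$. Indeed, points have zero capacity, and away from the tips $\Omega$ is locally Lipschitz on each side of the crack. Let $w_z\in\cA$ have $\cF_z(w_z)<\infty$, and put
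\[
w_\e=w+\sum_zw_z\big((\cdot-z)/\e^2\big).
\]
For small $\e$ the three summands have disjoint supports, and the last two are supported in $\{r<\rho\}$. On the support of $w$, $\nabla y_\e^0\to I$ uniformly. So \eqref{eq:Feps}, \eqref{eq:Fz}, \eqref{eq:Rtaylor}, and Lemma \ref{lem:residual} give
\[
\cF_\e(w_\e)\to\cF_\out(w)+\sum_z\cF_z(w_z).
\]
The left-hand side is bounded below by Proposition \ref{prop:compactness}, uniformly in $w$ and $w_z$. Hence $\gamma_z^0>-\infty$, and optimizing proves the upper bound.

For $R\ge2\Lambda$, the competitors in \eqref{eq:core} are the maps $Y_z+w$ with $w\in\cA$ vanishing for $r>R$. Thus
\begin{equation}\label{eq:monotone}
\cI_{K_z}(R)-\int_{\Pi_R}W(\nabla Y_z)\,dx\quad\text{decreases to }\gamma_z^0\text{ as }R\to\infty .
\end{equation}
Together with \eqref{eq:Yenergy}, this identifies $\gamma(K_z)$.
\end{proof}

We state the lower bound with remainder terms, which are needed in the next section.

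\begin{prop}\label{prop:lower}
Let $w_\e\in H^1_D$ satisfy $\cF_\e(w_\e)\le C$, and let $L_\e\to\infty$ with $L_\e\le\e^{-1/8}$. For small $\e$ there are radii $R_\e\in[\sqrt{L_\e},L_\e]$ and maps $\tilde w_{z,\e}\in\cA$ with
\[
\nabla\tilde w_{z,\e}=\e^2\nabla w_\e(z+\e^2\,\cdot\,)\quad\text{on }\Pi_{R_\e}
\]
and with the following property. Set $\Omega^\e=\Omega_{\e^2R_\e}$ and $U_\e=\Omega^\e\cap\{|\nabla w_\e|\le1/\e\}$. Along any sequence for which $w_\e\rightharpoonup w$ in $H^1$,
\begin{equation}\label{eq:lower}
\begin{aligned}
\cF_\e(w_\e)\ge{}&\cF_\out(w)+\sum_z\cF_z(\tilde w_{z,\e})+\int_\Omega W_2(\one_{U_\e}\nabla w_\e-\nabla w)\,dx\\
&+\frac c{\e^4}\int_{\Omega^\e\setminus U_\e}d^2(I+\e^2\nabla w_\e)\,dx-o(1).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: Choice of the radius.} By Proposition \ref{prop:compactness}, the function $X_\e=\e^{-4}\cX(\nabla y_\e^0,\e^2\nabla w_\e)$ is bounded in $L^1(\Omega)$, and $\nabla w_\e$ is bounded in $L^2(\Omega)$. Put
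\[
\tau_\e(R)=\sum_z\int_{\Omega\cap\{|x-z|>\e^2R\}}\frac{\e^2R}{|x-z|}\,X_\e\,dx .
\]
By Fubini's theorem, $\int_0^\infty\tau_\e(R)\,\frac{dR}R=2\int_\Omega X_\e\,dx\lesssim1$. So there is $R_\e\in[\sqrt{L_\e},L_\e]$ with $\tau_\e(R_\e)\lesssim1/\log L_\e\to0$.

\emph{Step 2: The cores.} Extend $w_\e$ by zero outside $D$. Extend $u$ smoothly outside $D$ with compact support, and set $y_\e^0=x+\e u$ there. For each tip, consider on $\Pi^*_{R_\e}$ the maps
\[
Z=\e^{-2}\big(y_\e^0(z+\e^2\,\cdot\,)-c_z\big),\qquad w_{z,\e}=w_\e(z+\e^2\,\cdot\,).
\]
The set $z+\e^2\Pi^*_{R_\e}$ does not meet $\Gamma$ and keeps a fixed distance from the other tip. Also, $e^4R_\e<\rho/\e^2$ for small $\e$. By \eqref{eq:ansatzbounds}, Proposition \ref{prop:cutoff} applies with $C_0$ independent of $\e$ and with $\tau\le\tau_\e(R_\e)$. Let $\tilde w_{z,\e}$ be the resulting map. By \eqref{eq:Fz}, \eqref{eq:Rupper}, and the fact that $T_z\in L^2(\Pi)$,
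\[
\cF_z(\tilde w_{z,\e})=\int_{\Pi_{R_\e}}\cR(\nabla Y_z,\nabla w_{z,\e})+\langle T_z,\nabla w_{z,\e}\rangle\,dx+o(1).
\]
Now insert Lemma \ref{lem:residual} into \eqref{eq:Feps}, and use that $\|T_z\|_{L^2(\Pi\setminus\Pi_{R_\e})}\to0$. This gives
\begin{equation}\label{eq:split}
\cF_\e(w_\e)=\sum_z\cF_z(\tilde w_{z,\e})+\frac1{\e^4}\int_{\Omega^\e}\cR(\nabla y_\e^0,\e^2\nabla w_\e)\,dx+\int_\Omega\langle T_\out,\nabla w_\e\rangle\,dx+o(1).
\end{equation}

\emph{Step 3: The outer region.} Here we follow the truncation argument of \cite{DNP}. On $\Omega^\e$ we have $|\nabla y_\e^0-I|\lesssim R_\e^{-1/2}\to0$. Use \eqref{eq:Rtaylor} on $U_\e$, where $|\e^2\nabla w_\e|\le\e$, and \eqref{eq:Rlower} on $\Omega^\e\setminus U_\e$. The second term on the right of \eqref{eq:split} is then at least
\[
\int_\Omega W_2(\one_{U_\e}\nabla w_\e)\,dx+\frac c{\e^4}\int_{\Omega^\e\setminus U_\e}d^2(I+\e^2\nabla w_\e)\,dx-o(1).
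\]
By Chebyshev's inequality, $|\Omega\setminus U_\e|\to0$, so $\one_{U_\e}\nabla w_\e\rightharpoonup\nabla w$ in $L^2$. Since $W_2$ is quadratic,
\[
\int_\Omega W_2(\one_{U_\e}\nabla w_\e)\,dx=\int_\Omega W_2(\nabla w)+W_2(\one_{U_\e}\nabla w_\e-\nabla w)\,dx+o(1).
\]
The term involving $T_\out$ passes to the limit, and \eqref{eq:lower} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part \textup{(I)}]
The assertions about $\cW$ and $\gamma$ are in Lemma \ref{lem:renormalized} and Proposition \ref{prop:upper}. Choose $w_\e$ with $\cF_\e(w_\e)=\inf\cF_\e+o(1)$. As $\cF_\e(0)=0$, Proposition \ref{prop:compactness} shows that $\{w_\e\}$ is bounded in $H^1$. Applying \eqref{eq:lower} along weakly convergent subsequences, and comparing with Proposition \ref{prop:upper}, we find that
\begin{equation}\label{eq:limit}
\inf_{H^1_D}\cF_\e\to\cF_\out(w_0)+\sum_z\gamma_z^0 .
\end{equation}
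Now $\cE_\e=E(y_\e^0)+\e^4\inf\cF_\e$. The expansion follows from Lemma \ref{lem:ansatzenergy} and the identities $\cW(v)=\cW(v_*)+\cF_\out(w_0)$ and $\gamma(K_z)=\beta_z+\gamma_z^0$.
\end{proof}

\section{Asymptotics of almost minimizers}\label{sec:minimizers}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts \textup{(II)} and \textup{(III)}]
Write $y_\e=y_\e^0+\e^2w_\e$, so that $\cF_\e(w_\e)=\inf\cF_\e+o(1)$.

\emph{Step 1: The bound at the core scale.} By Proposition \ref{prop:compactness}, $\|\nabla w_\e\|_{L^2(\Omega)}\lesssim1$. Since $v=v_*+w_0$,
\begin{equation}\label{eq:difference}
\nabla y_\e-I-\e\nabla u-\e^2\nabla v=\e^2\nabla(w_\e-w_0)-\e\nabla\xi\quad\text{on }\Omega_{2\Lambda\e^2},
\end{equation}
and $\|\e\nabla\xi\|_{L^2}\lesssim\e\rho^{3/4}=o(\e^2)$. The set $\{r<2\Lambda\e^2\}$ has area $O(\e^4)$. On it $\nabla y^0_\e$ is bounded, and so are $\e\nabla u$ and $\e^2\nabla v_*$ where $r>\e^2$. This proves \eqref{eq:bigO}.

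\emph{Step 2: Equality in the lower bound.} Given $\delta_\e\gg\e^2$, apply Proposition \ref{prop:lower} with $L_\e=\min\{\delta_\e/\e^2,\e^{-1/8}\}$. Compare \eqref{eq:lower} with \eqref{eq:limit}. Every weak limit point of $w_\e$ minimizes $\cF_\out$, so $w_\e\rightharpoonup w_0$. The remaining terms give
\begin{gather}
\cF_z(\tilde w_{z,\e})\to\gamma_z^0,\label{eq:coreconv}\\
\|\sym\nabla(w_\e-w_0)\|_{L^2(U_\e)}\to0,\qquad\e^{-2}\|d(I+\e^2\nabla w_\e)\|_{L^2(\Omega^\e\setminus U_\e)}\to0 .\label{eq:strainconv}
\end{gather}

\emph{Step 3: Autonomy.} Choose $R'_\e\ge R_\e$ so that $\tilde w_{z,\e}=0$ for $r>R_\e'$, and set $\hat y_\e=Y_z+\tilde w_{z,\e}$. This is a competitor for $\cI_{K_z}(R'_\e)$, and its gradient equals $\nabla y_\e(z+\e^2\,\cdot\,)$ on $\Pi_{R_\e}$. By \eqref{eq:monotone} and \eqref{eq:coreconv},
\[
0\le\int_{\Pi_{R'_\e}}W(\nabla\hat y_\e)\,dx-\cI_{K_z}(R_\e')\le\cF_z(\tilde w_{z,\e})-\gamma_z^0\to0 .
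\]
This proves (III).

\emph{Step 4: Strong convergence of the gradients.} As in \cite[Section 6]{EPT}, we apply rigidity after subtracting the limit. Let $\phi_\e=\e^2(w_\e-w_0)$. For every matrix $H$,
\[
d(I+H)\lesssim|\sym H|+\min\{|H|,|H|^2\}.
\]
Hence on $U_\e$,
\[
\e^{-2}d(I+\nabla\phi_\e)\lesssim|\sym\nabla(w_\e-w_0)|+\e|\nabla w_\e|+\min\{|\nabla w_0|,\e^2|\nabla w_0|^2\},
\]
while on $\Omega^\e\setminus U_\e$,
\[
\e^{-2}d(I+\nabla\phi_\e)\le\e^{-2}d(I+\e^2\nabla w_\e)+|\nabla w_0| .
\]
Both right-hand sides tend to zero in $L^2$ of the respective sets, by \eqref{eq:strainconv}, dominated convergence, and $|\Omega\setminus U_\e|\to0$. The constant in Lemma \ref{lem:rigidity} does not depend on the radius $\e^2R_\e$ of the holes. So
\[
\|\nabla(w_\e-w_0)\|_{L^2(\Omega^\e)}\to0 .
\]
For small $\e$ we have $\Omega_{\delta_\e}\subset\Omega^\e\subset\Omega_{2\Lambda\e^2}$. Thus \eqref{eq:littleo} follows from \eqref{eq:difference}.
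\end{proof}

\appendix
\section{The angular problem for a neo-Hookean sheet}\label{app}

We solve \eqref{eq:angular} for the material of \cite{BLF09}. This shows that the $1/r$ singularity and the logarithm in the energy do occur. An incompressible neo-Hookean sheet in plane stress has
\[
W(F)=\frac\mu2\big(|F|^2+(\det F)^{-2}-3\big)\quad\text{for }\det F>0,
\]
and $W=\infty$ otherwise. It satisfies (W1)--(W4), with
\begin{gather*}
W_2(G)=\mu\big(|\sym G|^2+(\tr G)^2\big),\qquad W_3(G)=\mu\big(3\tr G\det G-2(\tr G)^3\big),\\
W_4(G)=\mu\big(\tfrac32(\det G)^2-6(\tr G)^2\det G+\tfrac52(\tr G)^4\big).
\end{gather*}
For an opening mode $K=K_{\rm I}e_2$, put $k=K_{\rm I}/(4\mu\sqrt{2\pi})$. Then
\[
u_K=k\sqrt r\,\Big(\tfrac73\cos\tfrac\theta2-\cos\tfrac{3\theta}2,\ \tfrac{13}3\sin\tfrac\theta2-\sin\tfrac{3\theta}2\Big),
\]
so that $\tr S_K=\frac43k\cos\frac\theta2$ and $\det S_K=k^2(\frac{59}{18}-\frac{10}3\cos\theta+\frac12\cos2\theta)$. By symmetry and uniqueness, $a_K=\alpha k^2e_1$ for some $\alpha\in\R$. The first equation in \eqref{eq:EL} determines $m_K$ in terms of $\alpha$, and yields
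\[
P_Ke_r=\mu k^2\Big[\Big(\tfrac{17}{12}+(3\alpha-7)\cos\theta+\tfrac94\cos2\theta\Big)e_r-\tfrac{32}3\sin\theta\,e_\theta\Big].
\]
The second equation reads $3\alpha-7+\frac{32}3=0$. Therefore
\[
a_K=-\tfrac{11}9k^2e_1,\qquad m_K=k^2\Big[\big(\sin2\theta-\tfrac{41}9\sin\theta\big)e_r+\big(\tfrac{37}9\cos\theta-\tfrac{41}{24}-\tfrac18\cos2\theta\big)e_\theta\Big].
\]
Up to an additive constant, $v_K$ is exactly the second order field in \cite[equation (39)]{BLF09}. At the minimizer, the linear term in \eqref{eq:angular} equals $-2$ times the quadratic one. Hence
\[
\cQ(K)=\int_{-\pi}^\pi W_4(S_K)-W_2(M_K)\,d\theta=\Big(\frac{2737}{72}-\frac{38449}{864}\Big)\pi\mu k^4=-\frac{5605}{864}\,\pi\mu k^4 .
\]

\begin{thebibliography}{99}
\bibitem{ADD} V. Agostiniani, G. Dal Maso, and A. DeSimone. Linear elasticity obtained from finite elasticity by $\Gamma$-convergence under weak coerciveness conditions. \emph{Ann. Inst. H. Poincar\'e C}, 29:715--735, 2012.
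\bibitem{Ball} J. M. Ball. Some open problems in elasticity. In \emph{Geometry, Mechanics, and Dynamics}, pages 3--59. Springer, 2002.
\bibitem{BBH} F. Bethuel, H. Brezis, and F. H\'elein. \emph{Ginzburg--Landau Vortices}. Birkh\"auser, 1994.
\bibitem{BLF08} E. Bouchbinder, A. Livne, and J. Fineberg. Weakly nonlinear theory of dynamic fracture. \emph{Phys. Rev. Lett.}, 101:264302, 2008.
\bibitem{BLF09} E. Bouchbinder, A. Livne, and J. Fineberg. The $1/r$ singularity in weakly nonlinear fracture mechanics. \emph{J. Mech. Phys. Solids}, 57:1568--1577, 2009. arXiv:0902.2121.
\bibitem{BB} J. Braun and M. Buze. Incompleteness of Sinclair-type continuum flexible boundary conditions for atomistic fracture simulations. arXiv:2403.05462, 2024.
\bibitem{BHO} M. Buze, T. Hudson, and C. Ortner. Analysis of an atomistic model for anti-plane fracture. \emph{Math. Models Methods Appl. Sci.}, 29, 2019.
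\bibitem{CD} M. Costabel and M. Dauge. Crack singularities for general elliptic systems. \emph{Math. Nachr.}, 235:29--49, 2002.
\bibitem{CDD} M. Costabel, M. Dauge, and R. Duduchava. Asymptotics without logarithmic terms for crack problems. \emph{Comm. Partial Differential Equations}, 28:869--926, 2003.
\bibitem{DNP} G. Dal Maso, M. Negri, and D. Percivale. Linearized elasticity as $\Gamma$-limit of finite elasticity. \emph{Set-Valued Anal.}, 10:165--183, 2002.
\bibitem{EPT} D. Engl, P. Plucinsky, and I. Tobasco. Variational derivation of the Flamant solution for a nonlinear elastic wedge. arXiv:2605.17485, 2026.
\bibitem{Friedrich} M. Friedrich. A derivation of linearized Griffith energies from nonlinear models. \emph{Arch. Ration. Mech. Anal.}, 225:425--467, 2017.
\bibitem{FSS} M. Friedrich, P. Steinke, and K. Stinson. Linearization of quasistatic fracture evolution in brittle materials. arXiv:2411.13446, 2024.
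\bibitem{FJM} G. Friesecke, R. D. James, and S. M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. \emph{Comm. Pure Appl. Math.}, 55:1461--1506, 2002.
\bibitem{Irwin} G. R. Irwin. Analysis of stresses and strains near the end of a crack traversing a plate. \emph{J. Appl. Mech.}, 24:361--364, 1957.
\bibitem{Knowles} J. K. Knowles. The finite anti-plane shear field near the tip of a crack for a class of incompressible elastic solids. \emph{Int. J. Fracture}, 13:611--639, 1977.
\bibitem{KS} J. K. Knowles and E. Sternberg. An asymptotic finite-deformation analysis of the elastostatic field near the tip of a crack. \emph{J. Elasticity}, 3:67--107, 1973.
\bibitem{Lazo} R. Lazo-Molina, M. Adda-Bedia, M. Pundir, R. Arias, and D. S. Kammer. Crack-tip opening as a probe for length-scale separation in geometrically nonlinear solids. arXiv:2607.25771, 2026.
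\bibitem{NT} M. Negri and R. Toader. Scaling in fracture mechanics by Ba\v{z}ant law: from finite to linearized elasticity. \emph{Math. Models Methods Appl. Sci.}, 25:1389--1420, 2015.
\bibitem{NZ} M. Negri and C. Zanini. From finite to linear elastic fracture mechanics by scaling. \emph{Calc. Var. Partial Differential Equations}, 50:525--548, 2014.
\bibitem{Rice} J. R. Rice. A path independent integral and the approximate analysis of strain concentration by notches and cracks. \emph{J. Appl. Mech.}, 35:379--386, 1968.
\bibitem{SS} D. E. Spector and S. J. Spector. Uniqueness of equilibrium with sufficiently small strains in finite elasticity. \emph{Arch. Ration. Mech. Anal.}, 233:409--449, 2019.
\bibitem{Ting} T. C. T. Ting. \emph{Anisotropic Elasticity: Theory and Applications}. Oxford University Press, 1996.
\bibitem{Williams} M. L. Williams. On the stress distribution at the base of a stationary crack. \emph{J. Appl. Mech.}, 24:109--114, 1957.
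\bibitem{Zhang} K. Zhang. Energy minimizers in nonlinear elastostatics and the implicit function theorem. \emph{Arch. Ration. Mech. Anal.}, 114:95--117, 1991.
\end{thebibliography}

\end{document}
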